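\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\vp}{\varepsilon}
\newcommand{\T}{\mathbb T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{Local inverse entropy and the multiplicity of endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mihailescu and Munteanu proved that the local inverse metric entropy of an ergodic measure $\mu$ equals its entropy minus its folding entropy, under regularity assumptions on the Jacobian of $\mu$ or for special hyperbolic measures. We prove this formula for every ergodic measure of every locally injective map of a compact metric space. More generally, for Borel maps of bounded multiplicity, we show that the lower and upper inverse metric entropies lie between $h_f(\mu)-F_f(\mu)-\int\log m_f\,d\mu$ and $h_f(\mu)-F_f(\mu)$, where $m_f$ is the local multiplicity. This is optimal even for smooth maps. One $C^\infty$ map of $\T^3$ attains both bounds, so the inverse metric entropy need not exist. For a real-analytic map of $\T^5$ the formula fails although the measure is hyperbolic and its support contains only one critical point. For the inverse partition entropy, we prove the formula whenever the folding entropy is finite.
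\end{abstract}

\textbf{2020 MSC}: 37A35; 37B40; 37C40; 37D25.

\textbf{Keywords}: Non-invertible maps; inverse Bowen balls; folding entropy; Brin--Katok formula; local multiplicity; critical points.

\section{Introduction}

Let $(X,d)$ be a Borel subset of a compact metric space, with Borel $\sigma$-algebra $\cB$. Let $f:X\to X$ be a Borel map and $\mu$ an ergodic $f$-invariant probability measure. For continuous maps of compact spaces, Brin and Katok \cite{BK} showed that the entropy $h_f(\mu)$ is the decay rate of the measure of a typical Bowen ball
$$B_n(x,\vp)=\{z\in X: d(f^ix,f^iz)<\vp,\ 0\le i\le n\}.$$
When $f$ is not invertible, part of the entropy comes from the choice of a preimage. This part is Ruelle's \textbf{folding entropy} \cite{R},
$$F_f(\mu)=-\int\log\mu_{fz}(\{z\})\,d\mu(z),$$
where $\mu=\int\mu_y\,d\mu(y)$ is the disintegration over the fibers $f^{-1}(y)$. Its relations with preimage entropies are studied in \cite{WZ}, \cite{WY}.

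Mihailescu and Munteanu \cite{MM} considered a backward version of local entropy. Let $\widehat X$ be the space of prehistories $\hat x=(x_0,x_{-1},\ldots)$, where $f(x_{-j})=x_{-j+1}$, and let $\hat\mu$ be the invariant lift of $\mu$. The \textbf{inverse Bowen balls} are the sets $B_n^-(\hat x,\vp)=f^n(B_n(x_{-n},\vp))$, and the \textbf{lower and upper inverse metric entropies} at $\hat x$ are
\begin{align*}
h^-_{f,inf,B}(\mu,\hat x)&=\lim_{\vp\to0}\liminf_{n\to\infty}\frac{-\log\mu(B_n^-(\hat x,\vp))}{n},\\
h^-_{f,sup,B}(\mu,\hat x)&=\lim_{\vp\to0}\limsup_{n\to\infty}\frac{-\log\mu(B_n^-(\hat x,\vp))}{n}.
\end{align*}
If both equal the same constant $\hat\mu$-a.e., this constant is the inverse metric entropy $h^-_{f,B}(\mu)$.

There is a parallel notion for partitions. For a countable Borel partition $\cP$ of finite entropy, put $\cP_n=\bigvee_{i=0}^nf^{-i}\cP$ and $\cP_n^-(\hat x)=f^n(\cP_n(x_{-n}))$. Let $h^-_{f,inf}(\mu,\cP,\hat x)$ and $h^-_{f,sup}(\mu,\cP,\hat x)$ be the lower and upper limits of $-\frac1n\log\mu(\cP_n^-(\hat x))$. Integrate each against $\hat\mu$ and take the supremum over $\cP$. If the two results agree, their value is the \textbf{inverse partition entropy} $h^-_f(\mu)$.

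The central formula of \cite{MM} is
\begin{equation}\label{formula}
h^-_{f,B}(\mu)=h_f(\mu)-F_f(\mu).
\end{equation}
It is obtained there in three situations. In two of them $X$ is compact, $f$ is continuous and locally injective, and the Jacobian of $\mu$ is bounded. In addition, either the discontinuities of the Jacobian form a closed null set (Theorem 1.1 of \cite{MM}), or $\mu$ has finite entropy and a zero boundary property (Theorem 1.5). In the third, $f$ is $C^2$ and $\mu$ is hyperbolic and special, that is, its local unstable manifolds do not depend on the prehistory (Theorem 1.6). The analogous formula for $h^-_f(\mu)$ is proved when $f$ is injective on the atoms of a finite partition (Theorem 1.4).

\

\textbf{Main goals of the paper:}

We show that \eqref{formula} requires no regularity of the measure, no hyperbolicity, and no continuity of the map. What can make it fail is the local multiplicity of $f$. We bound the possible loss in terms of this multiplicity, and show by smooth examples that the bound is optimal.

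\begin{definition}
The \textbf{local multiplicity} of $f$ at $x$ is
$$m_f(x)=\lim_{r\to0}m_r(x),\quad\text{where}\quad m_r(x)=\sup_{y\in X}\#\big(f^{-1}(y)\cap B(x,r)\big).$$
We say that $f$ has \textbf{bounded multiplicity along $\mu$} if there are $r_0>0$ and $D<\infty$ such that every fiber of $f$ has at most $D$ points in the set $U=\{x:d(x,\supp\mu)<r_0\}$.
\end{definition}

Each $m_r$ is lower semicontinuous, so $m_f$ is Borel. We have $m_f(x)=1$ exactly when $f$ is injective near $x$. For compact $X$, bounded multiplicity along $\mu$ just means that $m_f<\infty$ on $\supp\mu$. It always implies $F_f(\mu)\le\log D$.

\

\textbf{Outline of the paper:}

$\bullet$ In \textbf{Section \ref{sec2}} we prove the main theorem. The value $h_f(\mu)=\infty$ is allowed.

\begin{theorem}\label{main}
Let $f$ be a Borel map with bounded multiplicity along the ergodic measure $\mu$. Then for $\hat\mu$-a.e.\ $\hat x$,
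\begin{multline*}
h_f(\mu)-F_f(\mu)-\int\log m_f\,d\mu\ \le\ h^-_{f,inf,B}(\mu,\hat x)\\
\le\ h^-_{f,sup,B}(\mu,\hat x)\ \le\ h_f(\mu)-F_f(\mu).
\end{multline*}
In particular, if $f$ is injective near $\mu$-a.e.\ point, then $h^-_{f,B}(\mu)$ exists and equals $h_f(\mu)-F_f(\mu)$.
\end{theorem}

The first inequality is the difficult one. A point may belong to $B_n^-(\hat x,\vp)$ by way of a prehistory that is not typical for $\mu$, and along such a prehistory the Jacobian is not controlled. We therefore do not estimate the balls one at a time. We fix an \emph{arbitrary} point $y$, bound the probability that a typical inverse Bowen ball contains $y$, and then apply Fubini's theorem.

This requires counting the preimages of $y$ which shadow typical orbits. Such counts have been related to folding entropy before: by Mihailescu and Urba\'nski \cite{MU} for equilibrium measures of conformal iterated function systems, and by Cheng, Li and Wu for continuous maps with uniformly separated preimages (see \cite[Section 4.2]{WY}). Our count uses weights satisfying an inequality of Kraft type, which accommodates branch points and discontinuities. The weights come from conditioning on a finite partition, the device behind the upper semicontinuity of folding entropy (see \cite{R}, \cite{WZ}). We also use the Hamming ball argument of \cite{BK}, as does \cite{MM}.

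For partitions, the only assumption we need is the one that makes the right side of the formula meaningful.

\begin{theorem}\label{part}
If $F_f(\mu)<\infty$, then $h^-_f(\mu)$ exists and equals $h_f(\mu)-F_f(\mu)$. Moreover, $h^-_{f,sup,B}(\mu,\hat x)\le h_f(\mu)-F_f(\mu)$ for $\hat\mu$-a.e.\ $\hat x$.
\end{theorem}

$\bullet$ In \textbf{Section \ref{sec3}} we apply these results. For a smooth map, $\mathcal C$ denotes the critical set.

\begin{corollary}\label{cor}
We have $h^-_{f,B}(\mu)=h^-_f(\mu)=h_f(\mu)-F_f(\mu)$ in each of the following cases.
\begin{itemize}
\item[(a)] $X$ is compact and $f$ is injective near every point of $\supp\mu$. This includes every ergodic measure of every $C^1$ map of a compact manifold without critical points.
\item[(b)] $f$ is a $C^1$ map of a compact manifold with fibers of bounded cardinality, and $\mu(\mathcal C)=0$. For example, $f$ may be a non-constant holomorphic endomorphism of $\mathbb P^k$.
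\item[(c)] $f$ is a real-analytic map of a closed manifold and $\mu(f^n\mathcal C)=0$ for all $n\ge1$. This includes every absolutely continuous ergodic measure of such a map.
\end{itemize}
\end{corollary}

Case (a) removes the extra assumptions from Theorems 1.1 and 1.5 of \cite{MM}, and from Theorem 1.6 for maps without critical points. It also determines the inverse metric entropy of the SRB measures of Tsujii's endomorphisms, for which \cite{MM} gives bounds that differ by a factor of two.

$\bullet$ In \textbf{Section \ref{sec4}} we show that \eqref{formula} is false for general smooth maps, and that Theorem \ref{main} is sharp. First, the multiplicity cannot be allowed to be infinite at even one point of the support.

\begin{theorem}\label{analytic}
There are a real-analytic map $f:\T^5\to\T^5$ and an ergodic measure $\mu$ with finite nonzero Lyapunov exponents, such that $f$ is invertible on $\supp\mu$, exactly one critical point lies in $\supp\mu$, this point has measure zero, and
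$$h^-_{f,B}(\mu)=0<h_f(\mu)-F_f(\mu)=h^-_f(\mu).$$
\end{theorem}

This measure is special, since each point of its support has only one prehistory in the support. So some restriction on critical points must be read into \cite[Theorem 1.6]{MM}, whose proof does invoke a proposition about locally injective maps.

Second, the two outer inequalities in Theorem \ref{main} can be equalities at the same time.

\begin{theorem}\label{smooth}
For each integer $\ell\ge2$ there are a surjective $C^\infty$ map $f:\T^3\to\T^3$ with fibers of bounded cardinality, and an ergodic measure $\mu$, such that $h_f(\mu)=\log\ell$, $F_f(\mu)=0$, $m_f=\ell$ almost everywhere, and
$$h^-_{f,inf,B}(\mu,\hat x)=0,\qquad h^-_{f,sup,B}(\mu,\hat x)=\log\ell\qquad\text{for }\hat\mu\text{-a.e. }\hat x.$$
There is also such a pair for which both inverse metric entropies are $0$.
\end{theorem}

\section{Inverse entropies and folding entropy}\label{sec2}

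Write $h=h_f(\mu)$ and $F=F_f(\mu)$. Images of Borel sets under Borel maps are analytic, hence measurable for every completed Borel probability measure. We use this without further comment.

Using finite covers by small balls with null boundary, fix an increasing sequence of finite partitions $\cQ^k$ whose atoms have $\mu$-null boundary and diameters tending to $0$. For every finite partition $\cA$ we then have (see \cite{P}, \cite{Ro})
\begin{equation}\label{approx}
\begin{gathered}
h_f(\mu,\cQ^k)\uparrow h,\qquad H_\mu(\cQ^k|f^{-1}\cB)\uparrow F,\\
H_\mu(\cA|f^{-1}\cQ^k)\downarrow H_\mu(\cA|f^{-1}\cB)\le F.
\end{gathered}
\end{equation}
The shift on $(\widehat X,\hat\mu)$ is invertible and ergodic, and each coordinate $x_{-n}$ has distribution $\mu$. The Shannon--McMillan--Breiman theorem for the inverse shift gives, for $\cP$ of finite entropy and $\hat\mu$-a.e.\ $\hat x$,
\begin{equation}\label{smb}
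-\tfrac1n\log\mu(\cP_n(x_{-n}))\longrightarrow h_f(\mu,\cP).
\end{equation}
Birkhoff's theorem applies to the inverse shift in the same way. For a function $g$ we write $g_n(z)=\prod_{i=0}^{n-1}g(f^iz)$, so that $g_n(x_{-n})=\prod_{j=1}^ng(x_{-j})$. Finally, Markov's inequality and the Borel--Cantelli lemma give:
\begin{equation}\label{bc}
\text{if } u_n\ge0 \text{ and } \textstyle\int u_n\,d\hat\mu\le1, \text{ then a.e. } u_n\le n^2 \text{ for all large } n.
\end{equation}

\subsection{Inverse entropy with respect to partitions.}

The next proposition extends the upper bound of \cite{MM} to partitions on whose atoms $f$ need not be injective.

\begin{proposition}\label{upper}
If $H_\mu(\cP)<\infty$, then for $\hat\mu$-a.e.\ $\hat x$,
$$h^-_{f,sup}(\mu,\cP,\hat x)\le h_f(\mu,\cP)-H_\mu(\cP|f^{-1}\cB).$$
\end{proposition}

\begin{proof}
Let $p(z)=\mu_{fz}(\cP(z))$, so that $-\int\log p\,d\mu=H_\mu(\cP|f^{-1}\cB)<\infty$. If $E$ is an analytic subset of an atom $P\in\cP$ and $\varphi\ge0$, then
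$$\int_E\frac{\varphi\circ f}{p}\,d\mu=\int_{\{y:\,\mu_y(P)>0\}}\varphi(y)\frac{\mu_y(E)}{\mu_y(P)}\,d\mu(y)\le\int_{f(E)}\varphi\,d\mu .$$
Applying this $n$ times, we find that for $E$ contained in an atom of $\cP_n$,
\begin{equation}\label{push}
\int_E\frac{d\mu}{p_n}\le\mu(f^nE).
\end{equation}
Summing over the atoms of $\cP_n$ of positive measure shows that
$$u_n(\hat x)=\frac{\mu(\cP_n(x_{-n}))}{p_n(x_{-n})\,\mu(\cP_n^-(\hat x))}$$
has integral at most $1$. By \eqref{bc}, for a.e.\ $\hat x$ and all large $n$,
$$-\log\mu(\cP_n^-(\hat x))\le-\log\mu(\cP_n(x_{-n}))+\log p_n(x_{-n})+2\log n .$$
Divide by $n$, and use \eqref{smb} and Birkhoff's theorem.
\end{proof}

\textbf{Proof of Theorem \ref{part}.}
Refining $\cP$ shrinks the sets $\cP_n^-(\hat x)$. So Proposition \ref{upper} for $\cP\vee\cQ^k$ gives
$$h^-_{f,sup}(\mu,\cP,\hat x)\le h-H_\mu(\cQ^k|f^{-1}\cB)\quad\text{a.e.},$$
and the right side tends to $h-F$. If the atoms of $\cP$ have diameter less than $\vp$, then $\cP_n^-(\hat x)\subset B_n^-(\hat x,\vp)$. This proves both upper bounds.

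For the lower bound we use level sets of the Jacobian, as in \cite{MM}, but on a logarithmic scale. Let $J(z)=1/\mu_{fz}(\{z\})$, so that $\int\log J\,d\mu=F<\infty$. If $E\subset\{J<\infty\}$ is analytic, then $\int_EJ\,d\mu_y\ge1$ for every $y\in f(E)$. Hence
\begin{equation}\label{jac}
\mu(fE)\le\int_EJ\,d\mu .
\end{equation}
Fix $\delta>0$. Let $\mathcal L$ be the partition into the null set $\{J=\infty\}$ and the sets $L_i=\{i\delta\le\log J<(i+1)\delta\}$, $i\ge0$. Since $\sum_i i\mu(L_i)<\infty$, it has finite entropy. Put $\cP=\mathcal L\vee\cQ^k$. For a.e.\ $\hat x$ and $0\le i<n$, we have $J\le e^\delta J(x_{-n+i})$ on $f^i(\cP_n(x_{-n}))$. Using \eqref{jac} $n$ times gives
$$\mu(\cP_n^-(\hat x))\le e^{n\delta}J_n(x_{-n})\,\mu(\cP_n(x_{-n})).$$
Thus $h^-_{f,inf}(\mu,\cP,\hat x)\ge h_f(\mu,\cQ^k)-F-\delta$ a.e. Let $k\to\infty$ and $\delta\to0$.
$\hfill\square$

\subsection{Inverse metric entropy.}

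In this subsection $f$ has bounded multiplicity along $\mu$, with data $r_0,D,U$. Put $\kappa=\int\log m_f\,d\mu$. We first replace the reciprocal of the Jacobian by a step function which is a subprobability on \emph{every} fiber.

\begin{lemma}\label{weight}
Let $\delta>0$. For all large $k$ there is a function $w:X\to(0,1]$ such that:
\begin{itemize}
\item[(i)] $w(z)$ depends only on the pair $(\cQ^k(z),\cQ^k(fz))$;
\item[(ii)] $\sum_{z\in U\cap f^{-1}(y)}w(z)\le1$ for every $y\in X$;
\item[(iii)] $-\int\log w\,d\mu\le F+\kappa+3\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
For $r\le r_0$ we have $m_r\le D$ on $\supp\mu$. So we can fix $r$ with $\int\log m_r\,d\mu\le\kappa+\delta$. Let $\cA$ be one of the partitions $\cQ^j$ whose atoms have diameter less than $r$. For $A\in\cA$ put
$$m(A)=\max\big\{1,\ \sup_y\#(A\cap U\cap f^{-1}(y))\big\}.$$
Then $m(\cA(z))\le m_r(z)$. By \eqref{approx}, for large $k$ the partition $\cQ=\cQ^k$ refines $\cA$ and satisfies $H_\mu(\cA|f^{-1}\cQ)\le F+\delta$. For $Q\in\cQ$ let $q(A|Q)=\mu(A\cap f^{-1}Q)/\mu(Q)$, read as $0$ if $\mu(Q)=0$. Define
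$$w(z)=e^{-\delta}\,\frac{q(\cA(z)|\cQ(fz))}{m(\cA(z))}+\frac{1-e^{-\delta}}{D}.$$
Property (i) is clear. The sum in (ii) is at most
$$e^{-\delta}\sum_{A\in\cA}q(A|\cQ(y))+1-e^{-\delta}\le1.$$
Dropping the second term of $w$ gives
$$-\int\log w\,d\mu\le\delta+H_\mu(\cA|f^{-1}\cQ)+\int\log m_r\,d\mu,$$
which proves (iii).
\end{proof}

\begin{proposition}\label{overlap}
Let $H<h$ be a real number and let $\delta>0$. There are $\vp>0$ and Borel sets $G_n\subset\widehat X$ such that $\hat\mu$-a.e.\ $\hat x$ lies in $G_n$ for all large $n$, and such that for all large $n$,
$$\sup_{y\in X}\ \hat\mu\{\hat x\in G_n:\ y\in B_n^-(\hat x,\vp)\}\le e^{-n(H-F-\kappa-6\delta)} .$$
\end{proposition}

\begin{proof}
Take $\cQ=\cQ^k$ and $w$ from Lemma \ref{weight}, with $k$ so large that $h_f(\mu,\cQ)>H$. The function $w$ has finitely many values, so its minimum $w_*$ is positive. Choose $\gamma>0$ so small that $w_*^{2\gamma}\ge e^{-\delta}$ and
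\begin{equation}\label{hamming}
\sum_{i\le\gamma n}\binom{n+1}{i}(\#\cQ)^i\le e^{n\delta}\quad\text{for all large }n .
\end{equation}
Since $\cQ$ has null boundary, there is $\vp<r_0$ for which $W=\{x:B(x,\vp)\not\subset\cQ(x)\}$ has measure less than $\gamma$. Let $G_n$ be the set of prehistories in $\supp\mu$ such that
\begin{itemize}
\item[(a)] $x_{-j}\in W$ for at most $\gamma n$ indices $0\le j\le n$;
\item[(b)] $\mu(\cQ_n(x_{-n}))\le e^{-nH}$;
\item[(c)] $w_n(x_{-n})\ge e^{-n(F+\kappa+4\delta)}$.
\end{itemize}
By \eqref{smb} and Birkhoff's theorem, a.e.\ $\hat x$ lies in $G_n$ for all large $n$.

For $z\in X$ put $G_n(z)=\{\hat x\in G_n:z\in B_n(x_{-n},\vp)\}$. Suppose $\hat x\in G_n(z)$. Then $z,fz,\ldots,f^nz\in U$. By (a), the $\cQ$-names of length $n+1$ of $z$ and of $x_{-n}$ differ in at most $\gamma n$ places. This has two consequences.

First, by \eqref{hamming} and (b), the point $x_{-n}$ lies in one of at most $e^{n\delta}$ atoms of $\cQ_n$ which are determined by $z$ and have measure at most $e^{-nH}$. Hence
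\begin{equation}\label{one}
\hat\mu(G_n(z))\le e^{-n(H-\delta)} .
\end{equation}
Second, by Lemma \ref{weight}(i), the products $w_n(z)$ and $w_n(x_{-n})$ differ in at most $2\gamma n$ factors. Hence
\begin{equation}\label{two}
w_n(z)\ge w_*^{2\gamma n}\,w_n(x_{-n})\ge e^{-n(F+\kappa+5\delta)} .
\end{equation}

Now fix any $y\in X$. Iterating Lemma \ref{weight}(ii) gives $\sum w_n(z)\le1$, where the sum is over those $z\in f^{-n}(y)$ with $z,\ldots,f^{n-1}z\in U$. By \eqref{two}, at most $e^{n(F+\kappa+5\delta)}$ points $z\in f^{-n}(y)$ have $G_n(z)\ne\emptyset$. The set in the statement is the union of the corresponding sets $G_n(z)$, so \eqref{one} finishes the proof.
\end{proof}

\textbf{Proof of Theorem \ref{main}.}
The upper bound is contained in Theorem \ref{part}. For the lower bound, take $H,\delta,\vp,G_n$ as in Proposition \ref{overlap}. The set $\{(\hat x,y):y\in B_n^-(\hat x,\vp)\}$ is analytic, so Fubini's theorem gives, for large $n$,
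\begin{align*}
\int_{G_n}\mu(B_n^-(\hat x,\vp))\,d\hat\mu(\hat x)&=\int_X\hat\mu\{\hat x\in G_n:y\in B_n^-(\hat x,\vp)\}\,d\mu(y)\\
&\le e^{-n(H-F-\kappa-6\delta)} .
\end{align*}
By \eqref{bc}, for a.e.\ $\hat x$ and all large $n$ we have
$$\mu(B_n^-(\hat x,\vp))\le n^2e^{-n(H-F-\kappa-6\delta)}.$$
The balls shrink as $\vp$ decreases, so $h^-_{f,inf,B}(\mu,\hat x)\ge H-F-\kappa-6\delta$ a.e. Let $H\uparrow h$ and $\delta\downarrow0$ along sequences.
$\hfill\square$

\begin{remark}\normalfont
If $f$ is not onto, one may define $B_n^-$ and $\cP_n^-$ using only those points of $B_n(x_{-n},\vp)$ and $\cP_n(x_{-n})$ which have a full prehistory. Both forms appear in \cite{MM}, and our results hold for both. Smaller sets only improve the lower bounds on entropy. In Proposition \ref{upper}, apply \eqref{push} to the intersection of each atom with the set of points having a prehistory, which has full measure. In Section \ref{sec4}, the first example uses full prehistories and the second map is onto.
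\end{remark}

\section{Smooth and analytic endomorphisms}\label{sec3}

\textbf{Proof of Corollary \ref{cor}.}
In case (a), $m_f=1$ on the compact set $\supp\mu$, so $f$ has bounded multiplicity along $\mu$. In case (b), the multiplicity is bounded by assumption, and $m_f=1$ off $\mathcal C$ by the inverse function theorem. Theorems \ref{main} and \ref{part} apply in both cases.

In case (c), let $M$ be the manifold, and put
$$Z=\bigcup_{n\ge1}f^n\mathcal C,\qquad X=M\setminus\bigcup_{j\ge0}f^{-j}Z .$$
Then $X$ is Borel and has full measure. Since $f(Z)\subset Z$, we have $f^{-1}X=X$. So for prehistories in $X$, the inverse Bowen balls of $f|_X$ are the traces on $X$ of those of $f$. The number of connected components of a fiber of a real-analytic map between closed manifolds is uniformly bounded \cite[Theorem 3.14]{BM}. Every point of $X$ is a regular value, so the fibers of $f|_X$ have bounded cardinality. Also $X\cap\mathcal C=\emptyset$. Hence Theorems \ref{main} and \ref{part} apply to $f|_X$, with local multiplicity $1$. Finally, $f^n\mathcal C$ consists of critical values of $f^n$, so it has zero volume by Sard's theorem.
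$\hfill\square$

\

Consider Tsujii's maps $T(x,y)=(lx,\lambda y+g(x))$ of $S^1\times\mathbb R$, with $1/l<\lambda<1$ \cite{Ts}. For almost every member of a suitable finite-dimensional family, \cite[Theorem 5.1]{MM} shows that the SRB measure $\mu$ satisfies
$$\tfrac12|\log\lambda|\le h^-_{T,inf,B}(\mu)\le h^-_{T,sup,B}(\mu)\le h^-_T(\mu)=|\log\lambda| .$$
The map $T$ is locally injective and sends a large compact annulus into its interior. Corollary \ref{cor}(a) therefore gives the exact value $h^-_{T,B}(\mu)=|\log\lambda|$.

\section{Examples with critical points}\label{sec4}

\subsection{A real-analytic endomorphism.}

Let $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ act on $\T^2=\mathbb R^2/\mathbb Z^2$. It has eigenvalues $\lambda=(3+\sqrt5)/2$ and $\lambda^{-1}$, with orthonormal eigenvectors $e_u,e_s$. We write $v=v^ue_u+v^se_s$. Put $q=e_u/10\in\T^2$ and $\rho=1/40$. Then
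\begin{equation}\label{free}
d(A^{-j}q,q)\ge2\rho\qquad(j\ge1).
\end{equation}
Let $L=400\lambda^4/\rho^2$ and
$$a(p)=L\big(\sin^2\pi(p_1-q_1)+\sin^2\pi(p_2-q_2)\big)\ge4L\,d(p,q)^2 .$$
On $\T^2\times\T^2\times\T$ define
$$f(p,z,\zeta)=\big(Ap+z+a(p)\sin(2\pi\zeta)\,e_s,\ \ a(p)\sin2\pi z,\ \ a(p)\sin2\pi\zeta\big),$$
where the sine of $z$ is taken coordinatewise. The torus $\T^2\times\{(0,0)\}$ is invariant, and $f$ acts on it as $A$. Let $\mu$ be the Haar measure of this torus. Then $h_f(\mu)=\log\lambda$ and $F_f(\mu)=0$.

For $x\in\T^2$ write $D_j=d(A^{-j}x,q)$, and let
$$R=\{x:\ D_j\ge\tfrac\rho2\lambda^{-j}\text{ for all }j\ge1\}.$$

\begin{lemma}\label{R}
The set $R$ has positive area in every neighborhood of $q$. If $x\in R$ and $d(p_i,A^{-i}x)\le\frac\rho4\lambda^{-i}$ for all $i\ge1$, then $\prod_{i=1}^ja(p_i)\ge100^j$ for all $j\ge1$.
\end{lemma}

\begin{proof}
Let $r$ be small and $x\in B(q,r)$. If $\lambda^jr\le\rho$, then $D_j\ge\rho$ by \eqref{free}. The conditions for the remaining $j$ exclude an area of at most
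$$\sum_{j:\,\lambda^{-j}<r/\rho}\frac{\pi\rho^2}{4}\lambda^{-2j}\le\frac{\pi r^2}{4(1-\lambda^{-2})}<\pi r^2 .$$
This proves the first claim.

Let $x\in R$, and consider the indices $i\le j$ with $D_i<\rho$. If $i<i'$ are consecutive ones, then \eqref{free} gives $2\rho\le\lambda^{i'-i}D_i+D_{i'}$, so $D_i\ge\rho\lambda^{-(i'-i)}$. The last one satisfies $D_i\ge\frac\rho2\lambda^{-j}$. Therefore $D_1\cdots D_j\ge(\rho/(2\lambda^2))^j$. Since $d(p_i,q)\ge D_i/2$, we have $a(p_i)\ge LD_i^2$. The second claim follows from the choice of $L$.
\end{proof}

\begin{lemma}\label{shadow}
Let $0<\delta\le\rho/16$ and $x\in R\cap B(q,\delta)$. For every $z_0\in\mathbb R^2$ with $|z_0|<\delta$, the point $(Aq+z_0,0,0)$ has a preimage with a prehistory $(p_j,z_j,\zeta_j)_{j\ge0}$ which stays within $7\delta$ of $(A^{-j}x,0,0)_{j\ge0}$.
\end{lemma}

\begin{proof}
Put $p_0=q=x+v_0$, with $|v_0|<\delta$. Since $a(q)=0$, we have $f(q,z_0,\zeta_0)=(Aq+z_0,0,0)$ for every $\zeta_0$. We choose $\zeta_0$ by a fixed point argument.

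Let $\mathcal K$ be the set of sequences $(\zeta_0,v_1,v_2,\ldots)$ with $\zeta_0\in\mathbb R$, $v_j\in\mathbb R^2$, $|\zeta_0|\le2\delta$ and $|v_j|\le4\delta\lambda^{-j}$. It is convex, and compact in the product topology. Given such a sequence, put $p_j=A^{-j}x+v_j$ and
$$z_j=\frac1{2\pi}\arcsin\frac{z_{j-1}}{a(p_j)},\qquad \zeta_j=\frac1{2\pi}\arcsin\frac{\zeta_{j-1}}{a(p_j)}\qquad(j\ge1).$$
By Lemma \ref{R} and induction these are defined, and $|z_j|\le\delta\,100^{-j}$, $|\zeta_j|\le2\delta\,100^{-j}$. The points $(p_j,z_j,\zeta_j)$ form a prehistory provided that
\begin{equation}\label{orbit}
v_{j-1}=Av_j+z_j+\zeta_{j-1}e_s\qquad(j\ge1).
\end{equation}
Define a new sequence by
\begin{gather*}
\tilde v_j^u=\lambda^{-j}\Big(v_0^u-\sum_{i=1}^j\lambda^{i-1}z_i^u\Big),\qquad
\tilde v_j^s=\sum_{i>j}\lambda^{j+1-i}(z_i^s+\zeta_{i-1}),\\
\tilde\zeta_0=v_0^s-z_1^s-\lambda^{-1}\tilde v_1^s .
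\end{gather*}
Then $|\tilde v_j^u|\le2\delta\lambda^{-j}$, $|\tilde v_j^s|\le3\delta\,100^{-j}\le\delta\lambda^{-j}$, and $|\tilde\zeta_0|\le2\delta$. So this defines a map of $\mathcal K$ into itself. It is continuous because the series converge uniformly. By the Schauder--Tychonoff theorem it has a fixed point, and a fixed point satisfies \eqref{orbit}.
\end{proof}

\textbf{Proof of Theorem \ref{analytic}.}
On $\supp\mu$ the derivative of $f$ is block triangular, with diagonal blocks $A$ and $2\pi a(p)I_3$. So $(q,0,0)$ is the only critical point in the support. The function $\log a$ is integrable, and $\int\log a\,d\mu\ge\log100$ by Lemma \ref{R} and Birkhoff's theorem. The Lyapunov exponents are $\pm\log\lambda$ and $\int\log(2\pi a)\,d\mu$, so they are finite and nonzero. Theorem \ref{part} gives $h^-_f(\mu)=\log\lambda$.

Fix $\vp>0$, and take $\delta\le\rho/16$ with $7\delta<\vp$. By Lemma \ref{R} and ergodicity, for a.e.\ $x'\in\T^2$ there is $j\ge1$ such that $x=A^{-j}x'$ lies in $R\cap B(q,\delta/\lambda)$. The set
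$$V=\{y\in B(Aq,\delta):\ d(A^iy,A^{i+1}x)<\vp\text{ for }0\le i<j\}$$
is open and contains $Ax$. Let $\hat x'=(A^{-i}x',0,0)_{i\ge0}$. By Lemma \ref{shadow},
$$A^{j-1}V\times\{(0,0)\}\subset B_n^-(\hat x',\vp)\qquad\text{for every }n .$$
Thus $\mu(B_n^-(\hat x',\vp))$ is bounded below, and $h^-_{f,B}(\mu)=0$.
$\hfill\square$

\subsection{Smooth endomorphisms of bounded multiplicity.}

We attach to a full shift a family of finite towers accumulating on it. Inside the $k$-th tower, the map remembers only the last $k$ symbols. A typical point can enter a tower in backward time, and can then imitate any prehistory for a very long time. Towers accumulating on a shift are used for a different purpose in \cite[Section 3.2]{WY}. We first describe the symbolic model and then realize it smoothly.

\smallskip
\emph{The symbolic model.} Let $\Omega=\{1,\ldots,\ell\}^{\mathbb N}$, with the shift $\sigma$ and the uniform Bernoulli measure. Fix an infinite set $S\subset\mathbb N$. Put $T_k=\ell^{3k}$ for $k\in S$, and $T_k=0$ otherwise. Let
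$$N_1=1,\qquad N_{k+1}=N_k+1+T_k,\qquad r_n=(10\ell)^{-n!}.$$
The numbers $\sum_ne_nr_n$ with \emph{digits} $e_n\in\{0,\ldots,\ell\}$ form a Cantor set in $[0,1/9]$. If two of them first differ at place $n$, their distance lies in $[r_n/2,2\ell r_n]$. For $\omega\in\Omega$, $k\in S$ and $1\le t\le T_k$, define
$$[\omega]=\sum_j\omega_jr_{N_j},\qquad[\omega;k,t]=\sum_{j\le k}\omega_jr_{N_j}+\sum_{j>k}\omega_jr_{N_j-t}.$$
Let $K$ be the set of all $[\omega]$, let $\Lambda_{k,t}$ be the set of all $[\omega;k,t]$, and let $\Lambda$ be the union of all these sets. The first nonzero digit of $[\omega;k,t]$ at a place outside $\{N_j\}$ is at $N_{k+1}-t$. We call this place the \emph{marker}. It determines $(k,t)$, and before it the digits are those of $[\omega]$. Hence $\Lambda$ is compact and nowhere dense, and each $\Lambda_{k,t}$ is open and closed in $\Lambda$.

For $1\le a\le\ell$ define $\phi_a:\Lambda\to\Lambda$ by $\phi_a[\omega]=\phi_a[\omega;k,1]=[a\omega]$ and
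$$\phi_a[\omega;k,t]=[a\,\omega_1\ldots\omega_{k-1}\,\omega_{k+1}\omega_{k+2}\ldots;\,k,t-1]\qquad(t\ge2).$$
Then $\phi=\phi_a-ar_1$ does not depend on $a$.

The digits of $\phi_a(y)$ at places $\le n$ depend only on the digits of $y$ at places $<n$. Indeed, if $y$ has a marker before place $n$, then these digits reveal $(k,t)$, and every nonzero digit of $\phi_a(y)$ after the first is copied from an earlier place of $y$. Otherwise $\phi_a(y)$ agrees with $[a\omega]$ at places $\le n$. Those digits involve only the $\omega_j$ with $N_{j+1}\le n$, which stand in $y$ at the places $N_j<n$. It follows that
\begin{equation}\label{flat}
y,y'\in\Lambda,\quad|y-y'|<r_n/2\quad\Longrightarrow\quad|\phi(y)-\phi(y')|\le2\ell r_{n+2}.
\end{equation}

Next we define inverse branches. For $k\in S$, let $C_k$ be the set of $\omega$ for which $k$ is the least element of $S$ with $\omega_1\ldots\omega_k\ne1\ldots1$. These sets partition $\Omega\setminus\{1^\infty\}$. Each $C_k$ is a nonempty union of cylinders of length $k$. Define $\psi_0$ on $K$ by
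$$\psi_0[a\omega]=[\omega;k,1]\quad(\omega\in C_k),\qquad\psi_0[a1^\infty]=[1^\infty].$$
For $1\le i\le\ell$ define $\psi_i$ on the compact set $\Lambda\setminus\bigcup_{k\in S}\Lambda_{k,T_k}$ by
$$\psi_i[a\omega]=[\omega],\qquad\psi_i[a\omega;k,t]=[\omega_1\ldots\omega_{k-1}\,i\,\omega_k\omega_{k+1}\ldots;\,k,t+1].$$
All these maps are continuous, since $[\omega;k,t]-[\omega]\to0$ uniformly as $k\to\infty$. If $Y$ is in the domain of $\psi_i$ and has first digit $a$, then $\phi_a(\psi_iY)=Y$.

\smallskip
\emph{The smooth realization.} We use an elementary case of Whitney's extension theorem.

\begin{lemma}\label{ext}
Let $E\subset\T$ be compact, and let $g:E\to\mathbb R$ have modulus of continuity $M_g(s)=O(s^N)$ for every $N$. Then $g$ has a $C^\infty$ extension to $\T$ with $|g(y)-g(y')|\le M_g(3|y-y'|)$ for all $y\in\T$, $y'\in E$.
\end{lemma}

\begin{proof}
Fix a smooth monotone $\chi$ equal to $0$ on $[0,1/3]$ and to $1$ on $[2/3,1]$. On each gap $(s,t)$ of $E$, set
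$$g(y)=g(s)+(g(t)-g(s))\,\chi\Big(\frac{y-s}{t-s}\Big).$$
For $y$ in the gap and $y'\in E$, either $g(y)$ is the value at an endpoint within $|y-y'|$ of $y'$, or both endpoints are within $3|y-y'|$ of $y'$. This gives the inequality. The $j$-th derivative is $O(M_g(t-s)(t-s)^{-j})$ on the middle third of the gap and vanishes on the rest. So it is $O(d(y,E)^N)$ for every $N$. By induction on $j$, all derivatives exist and vanish on $E$.
\end{proof}

By \eqref{flat} and the identity $r_{n+2}=r_{n+1}^{n+2}$, the lemma applies to $\phi$. We keep the name $\phi$ for the extension.

The $\psi_i$ are only continuous, so we flatten them by a homeomorphism. Let $\Gamma_0,\Gamma_1,\ldots$ be the gaps of $\Lambda$ in $\T$, where $\Gamma_0$ contains $1/2$. For $\Gamma_j=(s,t)$, let $\beta_j(y)=\exp(-\frac1{y-s}-\frac1{t-y})$ on $\Gamma_j$, and $\beta_j=0$ elsewhere. For $j\ge1$, uniform continuity gives $\delta_j>0$ such that, for every $i$, the gap $\Gamma_j$ does not lie between $\psi_iY$ and $\psi_iY'$ when $|Y-Y'|<\delta_j$. Choose
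$$0<\epsilon_j\le2^{-j-2}\min\big\{e^{-1/\delta_j},\ \|\beta_j\|_{C^j}^{-1}\big\}\qquad(j\ge1).$$
Choose $\epsilon_0>0$ so that $\sum_j\epsilon_j\beta_j$ has integral $1$, and put $c(y)=\int_0^y\sum_j\epsilon_j\beta_j$. Since the gaps are dense, $c$ induces a $C^\infty$ homeomorphism of $\T$. The set $c(\Lambda)$ has diameter at most $1/4$, and
\begin{equation}\label{c}
\begin{gathered}
|c(\psi_iY)-c(\psi_iY')|\le e^{-1/|Y-Y'|},\\
|c(y)-c(y')|\le Ce^{-1/|y-y'|}\qquad(y'\in\Lambda).
\end{gathered}
\end{equation}
Let $\gamma_i$ be the extension of $c\circ\psi_i$ given by Lemma \ref{ext}, and define
$$P_Y(s)=2^{\ell+1}\prod_{i=0}^\ell\sin2\pi(s-\gamma_i(Y)).$$

For $1\le a\le\ell$ let $\tau_a(\theta)=(\theta+2a-2)/(2\ell)$. The arcs $\tau_a[0,1]$ are disjoint. Let $\Theta$ be the Cantor set with $\Theta=\bigcup_a\tau_a\Theta$. Choose a smooth function $b$ on $\T$ which equals $ar_1$ near $\tau_a[0,1]$. Finally, define $f:\T^3\to\T^3$ by
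$$f(\theta,y,u)=\big(2\ell\theta,\ Y,\ P_Y(c(y))\big),\qquad\text{where }Y=b(\theta)+\phi(y)+u .$$
If $Y$ is in the domain of $\psi_i$ and has first digit $a$, then
\begin{equation}\label{branch}
f(\tau_a\theta,\psi_iY,0)=(\theta,Y,0).
\end{equation}
In particular $f(\tau_a\theta,[\omega],0)=(\theta,[a\omega],0)$. So $f$ acts on $\Theta\times K\times\{0\}$ as the two-sided shift on $\ell$ symbols. Let $\mu$ be the uniform Bernoulli measure on this set. Then $h_f(\mu)=\log\ell$ and $F_f(\mu)=0$. Almost every prehistory has the form
$$x_{-i}=(\theta_{-i},[\sigma^i\omega],0),\qquad\theta_{-i}=\tau_{\omega_i}\theta_{-i+1}.$$

\textbf{Proof of Theorem \ref{smooth}.}

\emph{Step 1: the fibers.} To find the preimages of $(\theta',Y,u')$, one chooses $\theta$ in $2\ell$ ways and solves $P_Y(c(y))\in u'+\mathbb Z$. Then $u$ is determined. The function $P_Y$ is a real trigonometric polynomial of degree $\ell+1$, bounded by $2^{\ell+1}$. It has a zero, and its leading Fourier coefficient has modulus $1$, so its range contains an interval of length $1$. Hence $f$ is onto and its fibers have bounded cardinality.

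Consider a point $(\theta,[\omega],0)\in\supp\mu$ with $\omega\ne1^\infty$, and the corresponding $Y=[a\omega]$. Then $\gamma_i(Y)=c[\omega]$ for $i\ge1$, while $0<|\gamma_0(Y)-c[\omega]|\le1/4$. So $P_Y$ has a zero of order exactly $\ell$ at $c[\omega]$. Consequently $P_{Y'}^{(\ell)}(s)\ne0$ for $(Y',s)$ near $(Y,c[\omega])$. By Rolle's theorem, $m_f\le\ell$ at this point.

\emph{Step 2: large inverse Bowen balls.} The events $\sigma^{ik}\omega\in C_k$, $i\ge1$, are independent and have probability at least $\ell^{-k}$. By the Borel--Cantelli lemma, for a.e.\ $\omega$ and all large $k\in S$ there is $j$ with $1\le j\le\ell^{2k}$ and $\sigma^j\omega\in C_k$.

Fix $\vp>0$ and such $k,j$. Let $V$ be the set of $(\theta',[\omega'],0)\in\supp\mu$ with $|\theta'-\theta_0|<\vp/2$ (as real numbers) and $\omega'_i=\omega_i$ for $i\le j+k$. Then $\mu(V)\ge c_\vp\ell^{-j-k}$, where $c_\vp>0$ depends only on $\vp$. For a point of $V$, put $\theta'_0=\theta'$, $\theta'_{-i}=\tau_{\omega_i}\theta'_{-i+1}$, and
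$$y_{-i}=\begin{cases}[\sigma^i\omega'],&0\le i<j,\\
[\omega_{i+1}\ldots\omega_{i+k}\,\omega'_{j+k+1}\omega'_{j+k+2}\ldots;\,k,\,i-j+1],&j\le i<j+T_k.\end{cases}$$
We have $y_{-i}=\psi_1y_{-i+1}$ for $0<i<j$, then $y_{-j}=\psi_0y_{-j+1}$, and $y_{-i}=\psi_{\omega_{i+k}}y_{-i+1}$ for $i>j$. By \eqref{branch}, the points $(\theta'_{-i},y_{-i},0)$ are consecutive preimages. The digits of $y_{-i}$ and $[\sigma^i\omega]$ agree up to place $N_k$, and $|\theta'_{-i}-\theta_{-i}|<\vp/2$. So for large $k\in S$ and all $n\le T_k=\ell^{3k}$, we have $V\subset B_n^-(\hat x,\vp)$, and
$$-\log\mu(B_n^-(\hat x,\vp))\le(\ell^{2k}+k)\log\ell-\log c_\vp .$$
Taking $n=T_k$ gives $h^-_{f,inf,B}(\mu,\hat x)=0$ a.e. Theorem \ref{main} now forces $\int\log m_f\,d\mu\ge\log\ell$, so $m_f=\ell$ a.e.\ by Step 1.

If $S=\mathbb N$, every large $n$ satisfies $T_{k-1}<n\le T_k$ for some $k$. The same estimate then gives $h^-_{f,sup,B}(\mu,\hat x)=0$ a.e., which is the last assertion of the theorem.

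\emph{Step 3: small inverse Bowen balls.} Say that $(\theta',y,u)$ is \emph{$n$-close} to $(\theta,y^*,0)\in\supp\mu$ if
$$|y-y^*|\le r_n/10\quad\text{and}\quad|u|\le r_{n+1}/20 .$$
We claim that there is $n_0\ge1$ such that, if $n\ge n_0$ and also $b(\theta')=b(\theta)$, then the images are $(n+1)$-close. Let $Y,Y^*$ be the second coordinates of the images. By \eqref{flat} and Lemma \ref{ext},
$$|Y-Y^*|\le2\ell r_{n+2}+r_{n+1}/20\le r_{n+1}/10 .$$
Since $\gamma_1(Y^*)=c(y^*)$, it follows from \eqref{c} and Lemma \ref{ext} that
$$|P_Y(c(y))|\le C\big(|c(y)-c(y^*)|+|\gamma_1(Y)-\gamma_1(Y^*)|\big)\le C'e^{-1/r_n}\le r_{n+2}/20$$
for large $n$. This proves the claim.

Take $\vp\le r_{n_0+1}/20$ so small that $b$ is constant on the $\vp$-neighborhood of each arc $\tau_a[0,1]$. By the claim, every point of $B_n^-(\hat x,\vp)$ is $(n+n_0)$-close to $x_0$. If such a point lies in $\supp\mu$, its second coordinate therefore has the same digits as $[\omega]$ up to place $n$. Hence
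$$\mu(B^-_{N_k}(\hat x,\vp))\le\ell^{-k}.$$
Now choose $S$ so sparse that $N_k=k+\sum_{k'<k}T_{k'}$ satisfies $N_k/k\to1$ along $k\in S$. Then $h^-_{f,sup,B}(\mu,\hat x)\ge\log\ell$ a.e., and equality holds by Theorem \ref{main}.
$\hfill\square$

\end{document}
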